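\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\dstar}{\mathsf{d}^{*}}

\title{Zero-sum cycles beyond the Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite Abelian group $\Gamma$, let $n(\Gamma)$ be the least order of a complete digraph that contains a zero-sum directed cycle however its arcs are labelled by elements of $\Gamma$. Zero-sum-free sequences show that $n(\Gamma)\ge \Dav(\Gamma)+1$, where $\Dav$ is the Davenport constant. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved that this bound is exact for cyclic groups of odd order, and for $\Z_p^d$ it is known to be correct up to a constant factor.

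We show that the constant factor is necessary, even as the rank tends to infinity. For every prime $p>10^6$ we have $n(\Z_p^d)>(p-1)d+p(d-2)/1500$, whereas $\Dav(\Z_p^d)=(p-1)d+1$. This is a special case of a lower bound for all finite Abelian groups. We also prove that $n(\Z_p^d)-\Dav(\Z_p^d)$ is unbounded for every fixed prime $p$, including $p=2$, and that the equality $n(\Gamma)=\Dav(\Gamma)+1$ fails for every non-cyclic $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the oldest questions of zero-sum theory asks how long a sequence over a finite Abelian group $\Gamma$ must be to force a non-empty subsequence of sum zero. The least such length is the \emph{Davenport constant} $\Dav(\Gamma)$. If $\Gamma=\Z_{q_1}\oplus\dots\oplus\Z_{q_r}$ with $1<q_1\mid\dots\mid q_r$, we write
\[
\dstar(\Gamma):=\sum_{i=1}^r(q_i-1).
\]
One always has $\Dav(\Gamma)\ge \dstar(\Gamma)+1$, and Olson~\cite{O} proved in 1969 that equality holds for all $p$-groups.

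This paper concerns the corresponding question for directed cycles. A \emph{$\Gamma$-labelling} of a digraph assigns an element of $\Gamma$ to each arc, and a \emph{zero-sum cycle} is a directed cycle whose labels add up to $0$. Let $n(\Gamma)$ be the least $n$ for which every $\Gamma$-labelling of the complete digraph\footnote{Any two vertices are joined by an arc in each direction. Directed cycles of length two are allowed.} on $n$ vertices has a zero-sum cycle.

Sequences give a lower bound on $n(\Gamma)$. Take $\Dav(\Gamma)$ vertices. Weight one of them by $0$ and the others by the terms of a longest zero-sum-free sequence, and label each arc by the weight of its tail. No cycle sums to zero, so
\begin{equation}\label{eq:base}
n(\Gamma)\ge \Dav(\Gamma)+1\ge \dstar(\Gamma)+2 .
\end{equation}
For cyclic groups of odd order, equality holds throughout~\cite{CGHS}. It is natural to ask whether Olson's theorem extends to cycles in the same way, at least asymptotically in the rank. Our main result shows that it does not.

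\begin{theorem}\label{thm:main}
Let $\Gamma=\Z_{q_1}\oplus\dots\oplus\Z_{q_r}$ with $1<q_1\mid\dots\mid q_r$, and let $S$ be the sum of those $q_i$ for which $i\le r-2$ and $q_i\ge 10^6$. Then
\[
n(\Gamma)>\dstar(\Gamma)+\frac{S}{1500}.
\]
\end{theorem}

Together with Olson's theorem, this has the following consequence.

\begin{corollary}\label{cor:main}
For all $q\ge 10^6$ and $d\ge 3$ we have $n(\Z_q^d)>(q-1)d+q(d-2)/1500$. In particular, for every prime power $q\ge 10^6$,
\[
\liminf_{d\to\infty}\frac{n(\Z_q^d)}{\Dav(\Z_q^d)}\ge 1+\frac1{1500}.
\]
\end{corollary}

For small moduli we obtain a surplus that grows more slowly, but is still unbounded.

\begin{theorem}\label{thm:log}
For all $q\ge 2$ and $d\ge 1$ we have $n(\Z_q^d)\ge (q-1)d+1+\lfloor\log_2(d+1)\rfloor$.
\end{theorem}

Finally, the first inequality in~\eqref{eq:base} is strict for every non-cyclic group, including those whose Davenport constant is unknown.

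\begin{theorem}\label{thm:noncyclic}
If $\Gamma$ is a finite Abelian group that is not cyclic, then $n(\Gamma)\ge \Dav(\Gamma)+2$.
\end{theorem}

Combined with~\cite{CGHS}, Theorem~\ref{thm:noncyclic} shows that an Abelian group of odd order satisfies $n(\Gamma)=\Dav(\Gamma)+1$ if and only if it is cyclic.

We have not optimized the constants in Theorem~\ref{thm:main}, and we do not determine the asymptotic value of $n(\Z_p^d)/\Dav(\Z_p^d)$. For small primes our results also leave open whether this ratio tends to $1$. For instance, they are consistent with $n(\Z_2^d)=d+\Theta(\log d)$.

Earlier work on $n(\Gamma)$ has concentrated on upper bounds. Alon and Krivelevich~\cite{AK} introduced the parameter to find cycles of length divisible by $q$ in graphs with a large complete minor, and proved $n(\Z_q)=O(q\log q)$. M\'esz\'aros and Steiner~\cite{MS} obtained $n(\Gamma)\le 8|\Gamma|$. This was lowered to $2|\Gamma|-1$ for non-trivial groups by Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} and, independently, by Akrami et al.~\cite{AACGMM}. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved $n(\Gamma)\le|\Gamma|+1$ for groups of odd order and announced the same bound for even order.

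The study of groups of large rank began with Letzter and Morrison~\cite{LM}, who showed $n(\Z_p^d)=O(pd(\log d)^2)$. Christoph, Knierim, Martinsson and Steiner~\cite{CKMS} proved $n(\Z_p^d)\le 5d\cdot f(p,d)$, where $f(p,d)$ is the least number such that the union of any $f(p,d)$ linear bases of $\Z_p^d$ is an additive basis. Keevash's recent proof of the additive basis conjecture~\cite{K} gives $f(p,d)\le 2(p-1)$, and therefore $n(\Z_p^d)\le 10(p-1)d$. Thus the order of magnitude is known, and what remains is the leading constant. The lower bounds used in these papers all come from zero-sum-free sequences, and we know of no published improvement on~\eqref{eq:base}.

Two ingredients of our constructions have precedents. Kane, Lovett and Rao~\cite{KLR} labelled complete bipartite graphs without zero-sum cycles by a recursion in which the two halves of the graph reuse the same coordinates. The sparse random system in Lemma~\ref{lem:expander} is of the kind used in Gallager's low-density parity-check codes~\cite{G}.

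\medskip

\paragraph*{\textbf{Overview.}}
We end this section by fixing notation and recording two elementary constructions. Section~\ref{sec:key} contains our key lemma (Lemma~\ref{lem:key}), which joins two labelled digraphs into one. There we also prove Theorems~\ref{thm:log} and~\ref{thm:noncyclic}, which show the underlying idea in its simplest form. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\medskip

\paragraph*{\textbf{Notation and terminology.}}
All groups are finite, Abelian and written additively. We put $\N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$, and $e_i$ denotes the $i$-th unit vector. For $y\in\N^k$, we write $\supp(y)$ for the set of indices of its non-zero coordinates and $\|y\|$ for the sum of its coordinates. If $f$ is a function with values in a group or in $\N^k$, then $f(Z):=\sum_{z\in Z}f(z)$. A labelled complete digraph is \emph{zero-free} if it has no zero-sum cycle. Hence $n(\Gamma)>N$ whenever there is a zero-free $\Gamma$-labelled complete digraph on $N$ vertices.

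Let $B=\Z_{p_1}\oplus\dots\oplus\Z_{p_s}$, and consider a complete digraph on at most $\sum_j(p_j-1)$ vertices. Colour its vertices with $[s]$, using colour $j$ at most $p_j-1$ times, and label each arc by $e_j$, where $j$ is the colour of its tail. We call this a \emph{standard} $B$-labelling (compare~\cite{LM}). It is zero-free, since a cycle that meets colour $j$ has a non-zero $j$-th coordinate.

The second construction, which we call \emph{padding}, shows that
\begin{equation}\label{eq:pad}
n(\Gamma\oplus\Z_q)\ge n(\Gamma)+q-1 .
\end{equation}
Start with a zero-free $\Gamma$-labelled complete digraph and add $q-1$ vertices. Label every arc with a new tail by $(0,1)$, and the remaining new arcs by $0$. The last coordinate of a cycle counts its new vertices, so the result is again zero-free.

\section{Key Lemma and proofs for arbitrary moduli}\label{sec:key}

The labelling behind~\eqref{eq:base} lets every arc of a cycle contribute a term of the sequence. Our constructions instead use a partition of the vertex set into two parts $L$ and $R$. A cycle that passes from $L$ to $R$ has to come back, and we let the returning arc contribute nothing. If every zero-sum would need many crossings, then there are too few vertices to realize one.

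\begin{lemma}\label{lem:key}
Let $A$ and $B$ be groups. Let $D_L$ and $D_R$ be complete digraphs on disjoint vertex sets $L$ and $R$, and let $\gamma$ be a $B$-labelling of $D_L\cup D_R$ under which both are zero-free. Let $a\colon R\to A$ and $b\colon R\to B$ be such that
\[
b(Z)+\gamma(F)\neq 0
\]
whenever $Z\subseteq R$ is non-empty, $a(Z)=0$, and $F$ is a set of arcs of $D_L\cup D_R$ with $|F|\le |L|+|R|-2|Z|$. Then the following $(B\oplus A)$-labelling of the complete digraph on $L\cup R$ is zero-free:
\begin{enumerate}
\item an arc $e$ inside $L$ or inside $R$ has label $(\gamma(e),0)$,
\item an arc from $u\in L$ to $v\in R$ has label $(b(v),a(v))$, and
\item an arc from $R$ to $L$ has label $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cycles inside $L$ or inside $R$ have non-zero sum by assumption. Let $C$ be a cycle that meets both parts, and let $Z\neq\emptyset$ be the set of heads of its arcs from $L$ to $R$. Then $C$ has exactly $|Z|$ arcs from $L$ to $R$, and equally many from $R$ to $L$. Since $C$ has at most $|L|+|R|$ arcs, the set $F$ of its other arcs satisfies $|F|\le|L|+|R|-2|Z|$. The sum of $C$ is $(b(Z)+\gamma(F),a(Z))$, which is non-zero by hypothesis.
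\end{proof}

Applying the lemma to two copies of the same digraph gains one vertex while roughly doubling the rank. This gives Theorem~\ref{thm:log}.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We prove the following by induction on $j\ge 0$. For some positive integer $r\le 2^{j+1}-j-1$, there is a zero-free $\Z_q^{r}$-labelled complete digraph on $(q-1)r+1+j$ vertices in which the first coordinate of every label is $0$ or $1$.

For $j=0$, take $r=1$ and $q$ vertices. Label the arcs leaving one fixed vertex by $0$, and all other arcs by $1$.

Now suppose that $D$ is such a digraph for $j$, and put $N:=(q-1)r+1+j$. Let
\[
k:=\Big\lfloor\frac{N-1}{q-1}\Big\rfloor\le r+j,\qquad N':=(q-1)k+1,
\]
so that $0\le N-N'\le q-2$. Let $D_L$ be a copy of $D$, and let $D_R$ be induced by $N'$ vertices of a second copy. Put $B:=\Z_q^r$ and $A:=\Z_q^k$. Give one vertex of $R$ the values $a=(1,\dots,1)$ and $b=e_1$. For each $i\in[k]$, give $q-1$ of the other vertices the values $a=e_i$ and $b=0$.

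The only non-empty set $Z\subseteq R$ with $a(Z)=0$ is $R$ itself. For this set, Lemma~\ref{lem:key} asks us to consider arc sets $F$ with $|F|\le N-N'\le q-2$. The first coordinate of $b(R)+\gamma(F)$ is then represented by an integer between $1$ and $q-1$, so it is non-zero. We therefore obtain a zero-free $\Z_q^{r+k}$-labelled complete digraph on
\[
N+N'=(q-1)(r+k)+1+(j+1)
\]
vertices. The first coordinate of every label is still $0$ or $1$, and $r+k\le 2r+j\le 2^{j+2}-j-2$. This completes the induction.

Given $d$, choose $j:=\lfloor\log_2(d+1)\rfloor-1$. The corresponding $r$ is at most $2^{j+1}-1\le d$, and $n(\Z_q^r)\ge(q-1)r+j+2$. By~\eqref{eq:pad}, we get $n(\Z_q^d)\ge (q-1)d+j+2$, as required.
\end{proof}

For Theorem~\ref{thm:noncyclic} we use the same idea with $|R|=2$, but without splitting the group into two summands.

\begin{proof}[Proof of Theorem~\ref{thm:noncyclic}]
Let $\ell:=\Dav(\Gamma)$. Appending the negative of its sum to a longest zero-sum-free sequence gives a zero-sum sequence $s_1,\dots,s_\ell$ in which no proper non-empty subsequence sums to zero. As $\Gamma$ is not cyclic, $\ell\ge\dstar(\Gamma)+1$ exceeds the exponent of $\Gamma$. So the terms are not all equal, and we may assume that $s_1\ne s_2$.

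Put $s_0:=0$, $R:=\{v_1,v_2\}$ and $L:=\{v_0,v_3,\dots,v_\ell\}$. Label an arc inside $L$ with tail $v_i$ by $s_i$. For $i\in\{1,2\}$, label the arcs from $L$ to $v_i$ by $s_i$. Label $(v_2,v_1)$ by $s_1-s_2$, and label all other arcs by $0$.

The only cycle inside $R$ has sum $s_1-s_2\ne0$. We claim that every other cycle $C$ has sum $\sum_{i\in I}s_i$ for some non-empty proper subset $I$ of $[\ell]$.

If $C$ lies in $L$, this is clear. Suppose that $C$ enters $R$ exactly once. Its arcs that meet $R$ contribute $s_2$ if $C$ avoids $v_1$, and $s_1$ otherwise. So we may take $I$ to contain exactly one of $1$ and $2$. Finally, suppose that $C$ enters $R$ twice. The two entering arcs contribute $s_1+s_2$ and have distinct tails, one of which is $v_i$ for some $i\ge3$. The term $s_i$ is then missing from the sum of $C$.

This proves the claim. We have thus found a zero-free complete digraph on $\ell+1$ vertices.
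\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Padding preserves a surplus over $\dstar$ but does not increase it, and the recursion of Section~\ref{sec:key} gains just one vertex per step. To obtain a surplus that is linear in the rank, we apply Lemma~\ref{lem:key} only once, with carefully chosen maps $a$ and $b$. We outline the plan first.

We choose summands $A$ and $B$ of $\Gamma$ for which $\dstar(A)$ and $\dstar(B)$ are both close to some number $T$, and give standard $B$-labellings to $L$ and $R$. The values of $a$ will form a sequence that is longer than $\dstar(A)$ by a constant factor slightly above $1$. This sequence may have many zero-sum subsequences, but an expansion property ensures that each of them involves most of the coordinates of $A$ (Claim~2). The map $b$ then forces the cycle to involve most of the coordinates of $B$ as well. Bringing a coordinate of order $q$ back to zero takes nearly $2q$ arcs in $A$ and nearly $q$ arcs in $B$. In total, this is more than the roughly $2T$ vertices can supply (Claim~3).

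We begin with a numerical version of the key lemma. Given $B=\Z_{p_1}\oplus\dots\oplus\Z_{p_s}$ and $y\in\N^s$, define
\[
\cost(y):=\sum_{j\in\supp(y)}(p_j-y_j).
\]

\begin{lemma}\label{lem:numerical}
Let $A$ be a group, let $B=\Z_{p_1}\oplus\dots\oplus\Z_{p_s}$, and put $\ell:=\sum_j(p_j-1)$. Let $R$ be a set of size at most $\ell$, and let $a\colon R\to A$ and $b\colon R\to\N^s$ be maps. Suppose that
\[
2|Z|+\cost(b(Z))>\ell+|R|
\]
for every non-empty $Z\subseteq R$ with $a(Z)=0$. Then $n(B\oplus A)>\ell+|R|$.
\end{lemma}
\begin{proof}
Take a set $L$ of size $\ell$ disjoint from $R$, and let $\gamma$ consist of standard $B$-labellings of the complete digraphs on $L$ and on $R$. We check the hypothesis of Lemma~\ref{lem:key} for $a$ and the image of $b$ in $B$.

Let $Z\subseteq R$ be non-empty with $a(Z)=0$, and put $y:=b(Z)$. Suppose that $y+\gamma(F)=0$ in $B$, and let $f_j$ be the number of arcs of $F$ labelled $e_j$. For $j\in\supp(y)$, the integer $y_j+f_j$ is a positive multiple of $p_j$, so $f_j\ge p_j-y_j$. It follows that $|F|\ge\cost(y)>|L|+|R|-2|Z|$, as required.
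\end{proof}

The next lemma provides the expansion.

\begin{lemma}\label{lem:expander}
For every positive integer $K$ there is a family $W$ of $120K$ vectors in $\N^K$, with repetitions allowed, such that
\begin{enumerate}
\item $\|w\|=30$ for every $w\in W$,
\item every coordinate of $\sum_{w\in W}w$ equals $3600$, and
\item if $X\subseteq[K]$ and $0<|X|\le 4K/5$, then fewer than $2|X|$ members of $W$ have their support contained in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in[120]$ and $h\in[30]$, choose independent uniformly random permutations $\pi_{g,h}$ of $[K]$. Let $W$ consist of the vectors
\[
w_{g,i}:=\sum_{h=1}^{30}e_{\pi_{g,h}(i)}\qquad(g\in[120],\ i\in[K]).
\]
Properties (1) and (2) always hold.

Fix $X\subseteq[K]$ of size $m=uK$, where $0<u\le4/5$. A random permutation maps $t$ prescribed points into $X$ with probability at most $u^t$. Hence $2m$ prescribed members of $W$ all have their support in $X$ with probability at most $u^{60m}$. The probability that $X$ violates (3) is therefore at most
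\[
\binom{120K}{2m}u^{60m}\le\big(60\,\mathrm{e}\,u^{29}\big)^{2m}\le\Big(\frac u3\Big)^{2m},
\]
where we used $60\,\mathrm{e}\,(4/5)^{28}<1/3$. There are at most $(\mathrm{e}/u)^m$ sets of size $m$, and $\mathrm{e}u/9<1/4$. So (3) fails with probability at most $\sum_{m\ge1}4^{-m}<1$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S=0$, the statement follows from~\eqref{eq:base}, so assume that $S>0$. Call a summand $\Z_{q_i}$ \emph{eligible} if $q_i$ is counted in $S$. The largest order of an eligible summand is $M:=q_{r-2}$. We first deal with the case in which $M$ is a sizeable part of $S$.

\medskip

\paragraph*{\textbf{Claim 1.} We have $n(\Gamma)>\dstar(\Gamma)+M/3$.}
\begin{proof}[Proof of Claim~1]
Put $A:=\Z_M$, $B:=\Z_{q_{r-1}}\oplus\Z_{q_r}$, $\ell:=q_{r-1}+q_r-2$ and $x:=\lceil M/3\rceil$. Let $R$ have $M-1+x$ elements, so that $|R|\le 2(M-1)\le\ell$. Let $a$ be identically $1$. Let $b$ equal $(1,1)$ on $x$ elements of $R$, and $(0,0)$ on the other $M-1$.

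A non-empty set $Z\subseteq R$ with $a(Z)=0$ has exactly $M$ elements, so $b(Z)=(j,j)$ for some $1\le j\le x$. Since $3x<M+3$, we get
\[
2|Z|+\cost(b(Z))\ge 2M+q_{r-1}+q_r-2x>\ell+|R|.
\]
Lemma~\ref{lem:numerical} yields $n(B\oplus A)>\ell+(M-1)+x$. Adding the other summands of $\Gamma$ by means of~\eqref{eq:pad} proves the claim.
\end{proof}

If $S\le 500M$, then Claim~1 proves the theorem. From now on we assume that $M<S/500$.

We next choose $A$ and $B$. Select eligible summands one at a time until the sum $\sigma$ of their orders reaches $S/400$, and call these \emph{spare}. Thus $S/400\le\sigma<S/400+M$. Set aside at most one further eligible summand so that an even number remain, and list the orders of the remaining ones as
\[
m_1\le p_1\le m_2\le p_2\le\dots\le m_k\le p_k .
\]
Let $p_{k+1},\dots,p_s$ be the orders of the spare summands, and define
\[
A:=\bigoplus_{i=1}^k\Z_{m_i},\qquad B:=\bigoplus_{j=1}^s\Z_{p_j},\qquad T:=\sum_{i=1}^k m_i,\qquad \ell:=\sum_{j=1}^s(p_j-1).
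\]
By the interlacing, $T\le p_1+\dots+p_k\le T+M$. Therefore $2T\le S\le 2T+S/400+3M$, which gives
\begin{equation}\label{eq:T}
0.49\,S\le T\le S/2 .
\end{equation}
We have $\ell\le T+S/400+2M\le T+0.0065\,S$. Since every $p_j$ is at least $10^6$, we also have $\ell\ge(1-10^{-6})(T+S/400)$. Using~\eqref{eq:T}, we obtain
\begin{equation}\label{eq:ell}
1.002\,T\le\ell\le1.014\,T .
\end{equation}

For $i\in[k]$, put $\mu_i:=\lfloor m_i/30000\rfloor$, and let $K:=\mu_1+\dots+\mu_k$. Since $m_i\ge10^6$, we have $\mu_i\ge33$ and hence
\begin{equation}\label{eq:mu}
0.97\,m_i\le30000\,\mu_i\le m_i .
\end{equation}
Partition $[K]$ into blocks $I_1,\dots,I_k$ with $|I_i|=\mu_i$, and let $W$ be the family from Lemma~\ref{lem:expander}. For $w\in W$, let $\bar w\in\N^k$ be the vector whose $i$-th coordinate is the sum of the coordinates of $w$ in $I_i$.

The set $R$ consists of vertices of two kinds.
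\begin{itemize}
\item For each $i\in[k]$ there are $m_i-60\mu_i$ \emph{plain} vertices of \emph{type} $i$. These have $a=e_i$ and $b=0$.
\item For each $w\in W$ there is one \emph{linking} vertex. Its $a$-value is the image of $\bar w$ in $A$, and its $b$-value is $(\bar w,0,\dots,0)\in\N^s$.
\end{itemize}
By~\eqref{eq:ell} and~\eqref{eq:mu},
\begin{equation}\label{eq:R}
|R|=(T-60K)+120K=T+60K\le1.002\,T\le\ell .
\end{equation}

To verify the hypothesis of Lemma~\ref{lem:numerical}, fix a non-empty set $Z\subseteq R$ with $a(Z)=0$. Let $x_i$ be the number of plain vertices of type $i$ in $Z$. Let $y\in\N^k$ be the sum of the vectors $\bar w$ over the linking vertices in $Z$, and put $U:=\supp(y)$. The condition $a(Z)=0$ says that $m_i$ divides $x_i+y_i$ for each $i\in[k]$. In particular,
\begin{equation}\label{eq:xy}
x_i+y_i\ge m_i\qquad\text{for all } i\in U .
\end{equation}

\medskip

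\paragraph*{\textbf{Claim 2.} We have $\sum_{i\in U}m_i>0.776\,T$.}
\begin{proof}[Proof of Claim~2]
If $U$ were empty, then $Z$ would have no linking vertex. Each $x_i$ would be a multiple of $m_i$ smaller than $m_i$, and so $Z$ would be empty. Thus $X:=\bigcup_{i\in U}I_i$ is non-empty.

For $i\in U$, the bound $x_i\le m_i-60\mu_i$ and~\eqref{eq:xy} give $y_i\ge60\mu_i$. By property (1) of Lemma~\ref{lem:expander}, the number of linking vertices in $Z$ is
\[
\frac{\|y\|}{30}\ge2\sum_{i\in U}\mu_i=2|X|.
\]
The corresponding members of $W$ all have their support in $X$, so property (3) forces $|X|>4K/5$. By~\eqref{eq:mu},
\[
\sum_{i\in U}m_i\ge30000\,|X|>\tfrac45\cdot30000\,K\ge\tfrac45\cdot0.97\,T=0.776\,T .\qedhere
\]
\end{proof}

\paragraph*{\textbf{Claim 3.} We have $2|Z|+\cost(b(Z))>\ell+|R|$.}
\begin{proof}[Proof of Claim~3]
Property (2) of Lemma~\ref{lem:expander} and~\eqref{eq:mu} give $y_i\le3600\,\mu_i\le0.12\,m_i$. Moreover, $b(Z)=(y,0,\dots,0)$, and $p_i\ge m_i$ for all $i\in[k]$. Counting only the plain vertices of $Z$, and using~\eqref{eq:xy} and Claim~2, we find that
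\begin{align*}
2|Z|+\cost(b(Z))&\ge\sum_{i\in U}\big(2x_i+p_i-y_i\big)\ge3\sum_{i\in U}(m_i-y_i)\\
&\ge2.64\sum_{i\in U}m_i>2.04\,T .
\end{align*}
On the other hand, $\ell+|R|\le2.016\,T$ by~\eqref{eq:ell} and~\eqref{eq:R}.
\end{proof}

By~\eqref{eq:R} and Claim~3, Lemma~\ref{lem:numerical} applies and gives
\[
n(B\oplus A)>\ell+T+60K\ge\sum_{j=1}^s(p_j-1)+\sum_{i=1}^k(m_i-1)+60K .
\]
Adding the unused summands of $\Gamma$ by means of~\eqref{eq:pad}, we arrive at $n(\Gamma)>\dstar(\Gamma)+60K$. Finally,~\eqref{eq:mu} and~\eqref{eq:T} show that
\[
60K\ge\frac{0.97\,T}{500}\ge\frac{0.97\cdot0.49\,S}{500}>\frac{S}{1500},
\]
which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACGMM}
H.~Akrami, N.~Alon, B.~R.~Chaudhury, J.~Garg, K.~Mehlhorn and R.~Mehta,
\emph{EFX allocations: simplifications and improvements}, arXiv:2205.07638.

\bibitem{AK}
N.~Alon and M.~Krivelevich,
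\emph{Divisible subdivisions}, J. Graph Theory 98 (2021), 623--629.

\bibitem{BBK}
B.~A.~Berendsohn, S.~Boyadzhiyska and L.~Kozma,
\emph{Fixed-point cycles and approximate EFX allocations}, Proceedings of MFCS 2022.

\bibitem{CGHS}
R.~Campbell, J.~P.~Gollin, K.~Hendrey and R.~Steiner,
\emph{Optimal bounds for zero-sum cycles. I. Odd order}, arXiv:2406.19855.

\bibitem{CKMS}
M.~Christoph, C.~Knierim, A.~Martinsson and R.~Steiner,
\emph{Improved bounds for zero-sum cycles in $\Z_p^d$}, arXiv:2407.07644.

\bibitem{G}
R.~G.~Gallager,
\emph{Low-density parity-check codes}, IRE Trans. Inform. Theory 8 (1962), 21--28.

\bibitem{KLR}
D.~Kane, S.~Lovett and S.~Rao,
\emph{The independence number of the Birkhoff polytope graph, and applications to maximally recoverable codes}, SIAM J. Comput. 48 (2019), 1425--1435.

\bibitem{K}
P.~Keevash,
\emph{A proof of the Additive Basis Conjecture}, arXiv:2612.28575.

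\bibitem{LM}
S.~Letzter and N.~Morrison,
\emph{Directed cycles with zero weight in $\Z_p^k$}, arXiv:2306.09033.

\bibitem{MS}
T.~M\'esz\'aros and R.~Steiner,
\emph{Zero sum cycles in complete digraphs}, arXiv:2103.04359.

\bibitem{O}
J.~E.~Olson,
\emph{A combinatorial problem on finite Abelian groups, I}, J. Number Theory 1 (1969), 8--10.

\end{thebibliography}

\end{document}
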